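\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Connected sums and positive CR Yamabe constant]{A short proof that connected sums preserve positivity of the CR Yamabe constant in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Chiu and Ho proved that the connected sum of two closed CR $3$-manifolds with positive CR Yamabe constant carries a CR structure with the same property. We give a short pointwise proof, by averaging two Levi metrics on an explicit neck of positive Tanaka--Webster curvature.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} says that, in dimension at least three, the class of closed manifolds admitting positive scalar curvature is stable under connected sum. This note concerns its counterpart in three-dimensional CR geometry.

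All our CR manifolds are smooth and strictly pseudoconvex. Let $(M,J)$ be one of dimension three, with contact bundle $\xi$. We use only contact forms $\theta$ for which the \emph{Levi metric} $g=d\theta(\cdot,J\cdot)$ on $\xi$ is positive definite, and we orient $M$ by $dV=\theta\wedge d\theta$. Write $R$ for the Tanaka--Webster scalar curvature, $\Delta_b$ for the nonnegative sublaplacian of $g$, and $L=4\Delta_b+R$. For $u>0$, the curvature of the contact form $u^2\theta$ is
\begin{equation}\label{law}
\widetilde R=u^{-3}Lu
\end{equation}
(see \cite{JL,Lee}). When $M$ is closed, its CR Yamabe constant is
\[
\lambda(M,J)=\inf_{u>0}\frac{\int_M uLu\,dV}{\bigl(\int_M u^4\,dV\bigr)^{1/2}},
\]
a number independent of $\theta$. We need only the standard description of its sign:
\begin{equation}\label{sign}
\lambda(M,J)>0\iff \text{some contact form on $(M,J)$ has $R>0$.}
\end{equation}
The forward implication comes from taking a first eigenfunction of $L$ in \eqref{law}, and the converse from the Folland--Stein Sobolev inequality; see \cite{JL}, or \cite[Lemma 1]{CC}.

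Connected sums were first treated for spherical CR manifolds, that is, those locally equivalent to the standard sphere. The following result adapts an argument of Kobayashi \cite{Kob}; see also the earlier work of Wang \cite{Wang}.

\begin{thm}[Cheng--Chiu \cite{CC}]\label{spherical}
If two closed spherical CR manifolds of the same dimension have positive CR Yamabe constant, then so does some spherical CR structure on their connected sum.
\end{thm}

Cheng, Chiu and Ho \cite{CCH} removed the spherical hypothesis in dimension three. Theirs is the theorem that we reprove.

\begin{thmA}
Let $(M_1,J_1)$ and $(M_2,J_2)$ be closed CR $3$-manifolds whose CR Yamabe constants are positive. Then there is a CR structure $J$ on $M_1\#M_2$ with $\lambda(M_1\#M_2,J)>0$.
\end{thmA}

The proof in \cite{CCH} has two stages. Each $J_k$ is first made spherical near a point. This uses formulas for the curvature in terms of a deformation tensor, a special cut-off function, and a convergence theorem for $\lambda$. The deformed structures are then glued by the argument behind Theorem \ref{spherical}, which estimates almost minimizers of the Yamabe quotient along a long neck. Dietrich \cite{Die} follows the same two stages to obtain a quantitative inequality for the contact Yamabe invariant, which also implies Theorem A.

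For the sign of $\lambda$, both stages can be dropped. We write down a model neck whose curvature is \emph{strictly} positive, and make each punctured summand asymptotic to it by a conformal change. In dimension three a pseudohermitian structure is just a metric on the contact bundle, so the two ends can be joined by a partition of unity. The curvature stays positive by continuity. Apart from \eqref{sign} no integral inequality is needed, and Theorem \ref{spherical} is not used.

Several of the ingredients are borrowed. Opening cylindrical ends conformally and interpolating on a neck are familiar Riemannian devices; see \cite{SY,Kob,MW,Joy}. The Heisenberg cylinder and its inversion are used for gluing in \cite{Wang,CC}. Contact forms of strictly positive curvature on this cylinder were obtained by solving nonlinear equations in \cite{CC} and \cite{Afe}; Proposition \ref{neck} replaces these by a formula. Rescaling a CR structure in a normalized Darboux chart appears in the gluing construction of Biquard--Rollin \cite{BR}. Convex combinations of Levi metrics appear in \cite{Die}, where they show that the space of compatible CR structures is contractible.

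\section{Basic Material}

Let $(J,\theta)$ be a pseudohermitian structure in dimension three. Locally, choose a complex $1$-form $\theta^1$, of type $(1,0)$ on $\xi$, with $d\theta=i\theta^1\wedge\theta^{\bar1}$. By \cite{Web}, the equations
\begin{equation}\label{structure}
\begin{gathered}
d\theta^1=\theta^1\wedge\omega+A\,\theta\wedge\theta^{\bar1},\qquad \omega+\bar\omega=0,\\
d\omega=R\,\theta^1\wedge\theta^{\bar1}\mod\theta
\end{gathered}
\end{equation}
uniquely determine the connection form $\omega$, the torsion $A$ and the curvature $R$.

The flat model is the Heisenberg group $H_1=\mathbb C\times\mathbb R$, with coordinates $(z,t)$, $z=x+iy$, and
\[
\Theta=dt+2(x\,dy-y\,dx),\qquad
e_1=\tfrac12\partial_x+y\partial_t,\qquad e_2=\tfrac12\partial_y-x\partial_t .
\]
Its CR structure sends $e_1$ to $e_2$, and these fields are orthonormal for its Levi metric $g_0$. Here $R=0$ and $\Delta_b=-(e_1^2+e_2^2)$. Put
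\[
w=|z|^2-it,\qquad \rho=|w|^{1/2},\qquad \sigma=|z|^2/\rho^2\in[0,1].
\]
The CR functions $z,w$ identify $H_1$ with the hypersurface $\operatorname{Re}w=|z|^2$ in $\mathbb C^2$, on which $\Theta=i\,dw-2i\bar z\,dz$. The dilations and the inversion,
\[
\delta_\varepsilon(z,w)=(\varepsilon z,\varepsilon^2w)\quad(\varepsilon>0),\qquad I(z,w)=(z/w,\,1/w),
\]
are therefore CR automorphisms of $H_1\setminus\{0\}$. Both preserve $\sigma$, and substitution in $\rho$ and $\Theta$ gives
\begin{equation}\label{sym}
\begin{aligned}
\rho\circ\delta_\varepsilon&=\varepsilon\rho, &\qquad \delta_\varepsilon^*g_0&=\varepsilon^2g_0,\\
\rho\circ I&=\rho^{-1}, & I^*g_0&=\rho^{-4}g_0.
\end{aligned}
\end{equation}

\subsection{Metrics on the contact bundle}
From now on contact bundles are oriented (by $J$, when it is given), and contact maps preserve these orientations. Convergence of metrics means $C^\infty$ convergence on compact sets.

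\begin{lem}\label{metric}
Let $\xi$ be an oriented contact bundle on a $3$-manifold. Every metric $g$ on $\xi$ is the Levi metric of a unique pseudohermitian structure $(J,\theta)$, and $u^2g$ corresponds to $(J,u^2\theta)$. The curvature $R(g)$ of this structure commutes with pull-back by contactomorphisms. If $g_j\to g$, then $R(g_j)\to R(g)$ locally uniformly.
\end{lem}

\begin{proof}
The map $J$ must be the positive rotation through a right angle. Let $\theta'$ be a local defining form for $\xi$ and $X$ a local unit section. Since $d(f\theta')=f\,d\theta'$ on $\xi$, the one form with Levi metric $g$ is $\theta=\theta'/d\theta'(X,JX)$. This proves the first assertion, and uniqueness gives the second. Finally, $X$, $J$, $\theta$, $\theta^1$ and then, by \eqref{structure}, $\omega$ and $R$ are obtained locally from $g$ by finitely many differentiations and smooth pointwise operations. This gives the third.
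\end{proof}

\section{Proof}

We describe the neck in Proposition \ref{neck}, give each summand an end asymptotic to it in Proposition \ref{end}, and then join the two ends.

\subsection{The neck}
On $H_1\setminus\{0\}$ define
\[
h=\frac{9-\sigma}{\rho}>0,\qquad g_c=h^2g_0 .
\]

\begin{prop}\label{neck}
We have $I^*g_c=g_c$ and $R(g_c)>0$.
\end{prop}

\begin{proof}
The inversion preserves $\sigma$ and, by \eqref{sym}, also $\rho^{-2}g_0$. Hence it preserves $g_c$.

Set $s=|z|^2$ and $r=\rho^2=(s^2+t^2)^{1/2}$, so that $h=9r^{-1/2}-sr^{-3/2}$. On functions of $(s,t)$ we have $\Delta_b=-s(\partial_s^2+\partial_t^2)-\partial_s$. Consequently
\[
\Delta_b(r^\alpha)=-\alpha(\alpha+1)\sigma\,r^{\alpha-1},\qquad
\Delta_b(sr^\alpha)=-\bigl(1+\alpha(\alpha+3)\sigma^2\bigr)r^\alpha .
\]
Taking $\alpha=-\frac12$ in the first identity and $\alpha=-\frac32$ in the second, we get
\[
4\Delta_bh=\bigl(4+9\sigma(1-\sigma)\bigr)\rho^{-3}>0 .
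\]
Now apply \eqref{law}.
\end{proof}

\subsection{Construction of a cylindrical end}
Let $(M,J,\theta)$ be a pseudohermitian $3$-manifold with Levi metric $g$, and let $p\in M$. Darboux's theorem identifies a neighborhood of $p$ with a neighborhood of $0\in H_1$ so that $p=0$ and $\theta=\Theta$. At the origin, $g$ and $g_0$ have the same area form $d\Theta$, so they differ by an element of $SL(2,\mathbb R)$ acting on $(x,y)$. This action preserves $\Theta$. We may therefore choose the chart so that $g=g_0$ at $0$.

\begin{prop}\label{end}
Suppose that $M$ is closed and $R(g)>0$. Then there is a metric $\hat g$ over $M\setminus\{p\}$, conformal to $g$, such that $R(\hat g)>0$ and, in the chart above,
\[
\delta_\varepsilon^*\hat g\to g_c\quad\text{on }H_1\setminus\{0\}\text{ as }\varepsilon\to0 .
\]
\end{prop}

\begin{proof}
Put $g_{ij}=g(e_i,e_j)$. Since $(\delta_\varepsilon)_*e_i=\varepsilon e_i$, the components of $\varepsilon^{-2}\delta_\varepsilon^*g$ in the frame $e_1,e_2$ are $g_{ij}\circ\delta_\varepsilon$. These converge, with all derivatives, to the constants $g_{ij}(0)$. Thus $\varepsilon^{-2}\delta_\varepsilon^*g\to g_0$. As $h\circ\delta_\varepsilon=h/\varepsilon$, for every constant $K\ge0$ we obtain
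\begin{equation}\label{limit}
\delta_\varepsilon^*\bigl((K+h)^2g\bigr)=(\varepsilon K+h)^2\,\varepsilon^{-2}\delta_\varepsilon^*g\longrightarrow g_c .
\end{equation}

First take $K=0$. By Lemma \ref{metric} and Proposition \ref{neck}, the curvature of $\delta_\varepsilon^*(h^2g)$ is positive on the compact set $\{\rho=1\}$ for all small $\varepsilon$. That is, $R(h^2g)>0$ on $\{\rho=\varepsilon\}$ for all small $\varepsilon$. By \eqref{law}, $Lh>0$ on a punctured neighborhood of $p$, where $L$ is the operator of $g$.

Let $f$ be a smooth positive function on $M\setminus\{p\}$ that equals $h$ near $p$. Then $Lf$ is positive near $p$, and so is bounded below on $M\setminus\{p\}$. Since $\min R(g)>0$, we can fix $K$ so large that
\[
L(K+f)=K\,R(g)+Lf>0\quad\text{on }M\setminus\{p\}.
\]
The metric $\hat g=(K+f)^2g$ has positive curvature by \eqref{law}, and the required limit by \eqref{limit}.
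\end{proof}

\subsection{Proof of Theorem A}
By \eqref{sign}, each $(M_k,J_k)$ has a Levi metric $g_k$ with $R(g_k)>0$. Choose $p_k\in M_k$, and let $\hat g_k$ be the metric given by Proposition \ref{end}.

Let $N=\{1/3<\rho<3\}\subset H_1$. For small $\varepsilon$, the two charts give contact embeddings
\[
F_1=\delta_\varepsilon\colon N\to M_1,\qquad F_2=\delta_\varepsilon\circ I\colon N\to M_2 .
\]
Remove the ball $\{\rho\le\varepsilon/3\}$ from each $M_k$, and identify $F_1(q)$ with $F_2(q)$ for $q\in N$. The inversion exchanges the two ends of $N$. On the sphere $\{\rho=1\}$ it is the map $(z,t)\mapsto(e^{-i\arg w}z,-t)$, with $|\arg w|\le\pi/2$, which is isotopic to a reflection. So the resulting manifold is $M_1\#M_2$. It inherits an oriented contact bundle, because the $F_k$ are contact maps.

Fix a smooth function $\chi\colon H_1\to[0,1]$ with $\chi=0$ for $\rho\le1/2$ and $\chi=1$ for $\rho\ge2$. On $N$ put
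\begin{equation}\label{glue}
g^\varepsilon=\chi\,F_1^*\hat g_1+(1-\chi)\,F_2^*\hat g_2 .
\end{equation}
The complement of $N'=\{1/2\le\rho\le2\}\subset N$ in $M_1\#M_2$ is the disjoint union of the two sets $M_k\setminus\{\rho\le2\varepsilon\}$. On the $k$th of them put $g^\varepsilon=\hat g_k$. The definitions agree on $N\setminus N'$, so $g^\varepsilon$ is a smooth metric on the contact bundle of $M_1\#M_2$. Outside $N'$ its curvature is positive.

On $N$, Propositions \ref{neck} and \ref{end} give
\[
F_1^*\hat g_1\to g_c,\qquad F_2^*\hat g_2=I^*\delta_\varepsilon^*\hat g_2\to I^*g_c=g_c .
\]
Since $\chi$ is independent of $\varepsilon$, it follows that $g^\varepsilon\to g_c$ on $N$. Now $R(g_c)>0$ and $N'$ is compact. By Lemma \ref{metric}, $R(g^\varepsilon)>0$ on $N'$ as well, once $\varepsilon$ is small. By \eqref{sign}, the CR structure $J$ determined by such a $g^\varepsilon$ satisfies $\lambda(M_1\#M_2,J)>0$. \qed

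\begin{rem}
The structure $J$ agrees with $J_k$ outside an arbitrarily small ball about $p_k$. The proof also recovers Theorem \ref{spherical} in dimension three. Indeed, Proposition \ref{end} needs only a contact chart with $g=g_0$ at $0$. If $J_k$ is spherical, we may use a CR chart composed with a suitable dilation. Then \eqref{glue} is conformal to $g_0$, so $J$ is spherical.
\end{rem}

\end{document}
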